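\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\title{Density estimates for the nonlinear Landau process\\ by explicit barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the lower and upper bounds of Gu\'erin,
M\'el\'eard and Nualart for the density of the nonlinear Landau process.
Malliavin calculus is replaced by a comparison with two explicit
deformations of the Gaussian kernel, which are shown by one computation to
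be a subsolution and a supersolution of the forward equation. The lower
bound is obtained for every initial law which is not a Dirac mass. When the
initial law is carried by a line, we show that the time factor $t^{-d/2}$
of the original upper bound has to be replaced by $t^{-(d+1)/2}$, and we
prove both bounds with this factor.
\end{abstract}

\noindent{\it AMS subject classifications:} Primary: 60H30, 35K08;
Secondary: 82C31, 82C40.

\smallskip
\noindent{\it Key words and phrases.} Barriers, comparison principle,
density estimates, Landau process, unbounded coefficients.

\section{Introduction}

The Landau process is a nonlinear diffusion whose time marginals solve the
spatially homogeneous Landau equation for generalized Maxwellian molecules.
Gu\'erin \cite{G} constructed it and showed that it has a smooth density at
positive times. Gu\'erin, M\'el\'eard and Nualart \cite{GMN} then bounded
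this density from below by an expression of Gaussian type, and from above
by a log-normal one. Their proof develops a conditional Malliavin calculus,
and needs estimates on iterated derivatives and on the inverse moments of a
Malliavin matrix.

The difficulty is that the diffusion matrix grows quadratically and may
degenerate at time zero. The Gaussian estimates of Aronson \cite{A}, those
given by the parametrix series \cite{CM,MPZ}, and the recent direct proofs
of Dong, Kim and Lee \cite{DKL} all concern bounded, uniformly elliptic
matrices. For Maxwellian molecules in the strict sense, Delarue, Menozzi
and Nualart \cite{DMN} found sharp two-sided bounds, including the
anomalous short-time behavior for initial laws carried by a segment. They
factorize the process through the Brownian motion on the rotation group.
This requires an equation with linear coefficients, and does not cover the
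setting of \cite{GMN}.

Our approach is the following. Once its marginals are frozen in the
coefficients, the Landau process is an ordinary time-inhomogeneous
diffusion, and its forward equation has no first order term. The square
root of the diffusion matrix being Lipschitz, the speed of diffusion at
distance $\rho$ from the starting point lies, in suitable units, between
$(1+\rho)^{-1}$ and $1+\rho$. We therefore replace $\rho$, in the Gaussian
kernel, by the two extreme travel times $\rho+\rho^2/2$ and $\ln(1+\rho)$.
After a small correction in time, this gives a subsolution and a
supersolution issued from the same Dirac mass, and the transition density
lies between them. Besides It\^o's formula we only need Kolmogorov's
backward equation. No heat kernel estimate, Harnack inequality or
functional inequality is used.

Several ingredients are borrowed. Barriers built by perturbing an exact
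kernel go back to Serrin \cite{S} for elliptic equations, and heat kernels
were compared with radial model kernels by Cheeger and Yau \cite{CY}.
Desvillettes and Villani \cite{DV} used ellipticity and the maximum
principle to bound solutions of the Landau equation from below. Our
ellipticity estimate extends a computation of \cite{DMN}. The tails of the
upper bound come from exponential weights in the manner of Davies \cite{D},
applied to the logarithmic functional of \cite{GMN}. For initial laws
carried by a line we also use the classical chaining argument, as in
\cite{FS,GMN}.

Section 2 recalls the model and states the theorem. The barriers are
constructed in Section 3. The lower bound is deduced in Section 4, and the
upper bound in Section 5.

\medskip
The letters $c$ and $C$ stand for positive constants which depend only on
the dimension, the horizon $T$, the coefficients and the initial law. We
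set $\jp{y}=(1+|y|^2)^{1/2}$. Symmetric matrices are ordered as quadratic
forms, $G\asymp H$ means $cH\le G\le CH$, and $G:H$ is the trace of $GH$.

\section{The Landau process and the main result}

\subsection{The Landau process}

Let $d\ge2$. For $z\in\R^d$, put
\[
a^0(z)=|z|^2I-zz^*,\qquad a(z)=h(|z|^2)\,a^0(z),\qquad
b(z)=\dv a(z)=-(d-1)h(|z|^2)\,z,
\]
and let $\sigma$ satisfy $\sigma\sigma^*=a$. Let $W$ be a $d$-dimensional
space-time white noise on $[0,1]\times\R_+$, and let $X_0$ be independent
of $W$, with law $P_0$. The Landau process solves
\begin{equation}\label{sde}
X_t=X_0+\int_0^t\!\!\int_0^1\sigma(X_s-Y_s(\alpha))\,W(d\alpha,ds)
+\int_0^t\!\!\int_0^1 b(X_s-Y_s(\alpha))\,d\alpha\,ds,
\end{equation}
where $Y$ is a process on $([0,1],d\alpha)$ with the same law as $X$. We
keep the hypotheses of \cite{GMN}.

\medskip
(H1): {\it $X_0$ has finite moments of order $k\ge2$.}

\smallskip
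(H2): {\it $\sigma$ and $b$ are $\mathcal C^\infty$ with bounded
derivatives, and $0<m\le h\le M<\infty$.}

\medskip
As in \cite{GMN}, $P_0$ is not a Dirac mass, since otherwise $X$ is
constant. By \cite{G}, equation \eqref{sde} has a unique solution, with
$\E[\sup_{t\le T}|X_t|^2]<\infty$. Moreover, for $t>0$ and $P_0$-almost
every $x$, the law of $X_t$ given $X_0=x$ has a smooth density
$f_x(t,\cdot)$. Of this last fact we need only the continuity, and only to
pass from almost every $v$ to every $v$.

\subsection{The main result}

Set $\varepsilon=1$ if $P_0$ is carried by an affine line, and
$\varepsilon=0$ otherwise. Define
\[
V(t)=t^{(d+\varepsilon)/2},\qquad
\Lambda(x,v)=\ln(1+|v|^2)-\ln(1+|x|^2).
\]

\begin{thm}\label{main}
Let $T>0$. Suppose that \textnormal{(H1)} and \textnormal{(H2)} hold and
that $P_0$ is not a Dirac mass. Then the following bounds hold for
$0<t\le T$, $P_0$-almost every $x$ and every $v\in\R^d$.
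\begin{itemize}
\item[\textnormal{(a)}] With positive constants $c_1(T,v,x)$ and
$c_2(T,v,x)$, given at the end of Section 4,
\[
f_x(t,v)\ge \frac{c_1(T,v,x)}{V(t)}
\exp\Big(-c_2(T,v,x)\frac{|v-x|^2}{t}\Big).
\]
\item[\textnormal{(b)}] With a constant $C$ independent of $t$, $x$ and $v$,
\[
f_x(t,v)\le \frac{C\jp{x}^d}{V(t)}
\exp\Big(-\frac{\Lambda(x,v)^2}{Ct}\Big).
\]
\end{itemize}
\end{thm}

\begin{cor}
The solution $\int f_x(t,v)P_0(dx)$ of the Landau equation is positive for
all $t>0$ and $v\in\R^d$.
\end{cor}

\begin{rem}
Let us compare this statement with \cite[Theorem 2.6]{GMN}.

The lower bound there has the factor $t^{-d/2}$, and is stated under a
hypothesis (H3) which says that $P_0$ is not carried by a line through the
origin. This excludes Dirac masses, but allows both values of
$\varepsilon$. It follows from (a), since $V(t)\le Ct^{d/2}$.

The upper bound there reads
$c_3(T,x)\,t^{-d/2}\exp\big(-(\Lambda-c_1(T)t)^2/(c_2(T)t)\big)$. If
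$\varepsilon=0$ it follows from (b), for any choice of $c_1(T)$, because
$\Lambda^2\ge\frac12(\Lambda-c_1t)^2-c_1^2t^2$. If $\varepsilon=1$, the
same argument gives it with an extra factor $t^{-1/2}$ in $c_3$. This
factor cannot be removed, because (a) yields
$f_x(t,x)\ge c_1(T,x,x)\,t^{-(d+1)/2}$. Thus, for an initial law carried by
a line, the original upper bound is false with constants independent of
$t$, and (b) is its correct form. For constant $h$ and compactly supported
$P_0$, the exponent $(d+1)/2$ was found in \cite[Theorem 2.12]{DMN}.
\end{rem}

\section{Comparison with explicit barriers}

\subsection{The averaged coefficients}

Define $A(t,y)=\E[a(y-X_t)]$ and $B(t,y)=\E[b(y-X_t)]$, and let
\[
\mu=\E[X_0],\qquad \mathcal E=\E|X_0-\mu|^2>0,\qquad Q=\E[a^0(X_0-\mu)].
\]
For $\xi\ne0$, we have $\xi^*Q\xi=0$ if and only if $X_0\in\mu+\R\xi$
almost surely. Hence $Q$ is positive definite if $\varepsilon=0$. If
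$\varepsilon=1$, then $P_0$ is carried by $\mu+\R e_1$ for some unit vector
$e_1$, and $Q=\mathcal E(I-e_1e_1^*)$. In both cases
$\det(t(Q+tI))\asymp V(t)^2$. We write $\lambda_t\ge t$ for the smallest
eigenvalue of $Q+tI$.

\begin{lem}
For all $t,t'\in[0,T]$ and $y,y',\xi\in\R^d$,
\begin{gather}
A(t,y)\asymp a^0(y-\mu)+Q+tI,\label{ell}\\
|A(t,y)^{1/2}\xi|\le|A(t',y')^{1/2}\xi|
+C\big(|y-y'|+|t-t'|^{1/2}\big)|\xi|.\label{lip}
\end{gather}
\end{lem}

\begin{proof}
Let $Z$ be the difference of two independent copies of $X_t$. Since $b$ is
odd, $\E[X_t]=\mu$. It\^o's formula and the symmetry between the two copies
give
\[
\frac{d}{dt}\Cov(X_t)=\E\big[a(Z)+b(Z)Z^*\big]
=\E\big[h(|Z|^2)\big(d\,a^0(Z)-(d-1)|Z|^2I\big)\big].
\]
This matrix has zero trace, so
$Q_t:=\E[a^0(X_t-\mu)]=\mathcal EI-\Cov(X_t)$. As $\E|Z|^2=2\mathcal E$ and
$\E[a^0(Z)]=2Q_t$, we get $cI-CQ_t\le Q_t'\le CI$, and by integration
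$Q_t\asymp Q+tI$. This proves \eqref{ell}, because
$A(t,y)\asymp\E[a^0(y-X_t)]=a^0(y-\mu)+Q_t$.

The left side of \eqref{lip} is the $L^2$ norm of $\sigma(y-X_t)^*\xi$. So
\eqref{lip} follows from the triangle inequality, the Lipschitz property of
$\sigma$, and $\E|X_t-X_{t'}|^2\le C|t-t'|$.
\end{proof}

In particular $c\lambda_tI\le A(t,y)\le C\jp{y}^2I$. If $\lambda_s>0$, it
then follows from \eqref{lip} that
\begin{equation}\label{slow}
A(t,y)\le\Big(1+C\,\frac{|y-y'|+|t-t'|^{1/2}}{\sqrt{\lambda_s}}\Big)^2
A(t',y')\qquad\text{for all } t,t'\in[s,T].
\end{equation}

\subsection{The comparison principle}

With $Y$ fixed, \eqref{sde} is an It\^o equation with deterministic
Lipschitz coefficients. Let $X^{s,y}$ be its solution started from $y$ at
time $s$, and let $S_{s,t}\varphi(y)=\E[\varphi(X_t^{s,y})]$. Then
$S_{s,t}=S_{s,r}S_{r,t}$ for $s\le r\le t$, and $f_x(t,\cdot)$ is the
density of $X_t^{0,x}$. Since $B=\dv A$, the generator and its formal
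adjoint are
\[
L_t=\tfrac12A:D^2+B\cdot\nabla,\qquad L_t^*=\tfrac12A:D^2-\tfrac12\dv B,
\]
where $|B|\le C\jp{y}$ and $|\dv B|\le\beta:=\sup|\dv b|$.

From now on, $\varphi$ denotes a nonnegative function in
$\mathcal C_c^\infty(\R^d)$. Kolmogorov's theorem states that
$w(r,y)=S_{r,t}\varphi(y)$ is of class $\mathcal C^{1,2}$ on
$[0,t]\times\R^d$ and satisfies $\partial_rw+L_rw=0$ (see
\cite[Chapter 5]{F}, and \cite[Chapter 3]{GM} for a cylindrical noise). It
applies because the coefficients, as maps with values in $L^2(d\alpha)$,
are continuous in $(r,y)$ and have bounded continuous derivatives in $y$.

\begin{lem}\label{comparison}
Let $0\le s\le t\le T$. Let $u\in\mathcal C^{1,2}([s,t]\times\R^d)$ have
polynomial growth, together with its derivatives. If
$(\partial_r-L_r^*)u\ge0$, then
\begin{equation}\label{comp}
\int u(s,y)\,S_{s,t}\varphi(y)\,dy\le\int u(t,y)\,\varphi(y)\,dy .
\end{equation}
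Moreover, for every $\theta\in\R$,
\begin{align}
\E\jp{X^{s,y}_t}^\theta&\le e^{C(1+\theta^2)(t-s)}\jp{y}^\theta,\label{w1}\\
\int\jp{y}^\theta S_{s,t}\varphi(y)\,dy
&\le e^{C(1+\theta^2)(t-s)}\int\jp{y}^\theta\varphi(y)\,dy.\label{w2}
\end{align}
\end{lem}

\begin{proof}
By the bounds on $A$, $B$ and $\dv B$, both $L_r\jp{y}^\theta$ and
$L_r^*\jp{y}^\theta$ are at most $C(1+\theta^2)\jp{y}^\theta$. It\^o's
formula and Fatou's lemma then give \eqref{w1}. Taking $\theta$ negative,
we see that $w(r,y)=S_{r,t}\varphi(y)$ decays faster than any power of
$|y|$, uniformly in $r$.

If $u$ has compact support, an integration by parts gives
\[
\int u(t,y)w(t,y)\,dy-\int u(s,y)w(s,y)\,dy
=\int_s^t\!\!\int w\,(\partial_r-L_r^*)u\,dy\,dr .
\]
By the decay of $w$, a smooth cut-off extends this identity to $u$ of
polynomial growth. This proves \eqref{comp}. The choice
$u=e^{C(1+\theta^2)(r-s)}\jp{y}^\theta$ gives \eqref{w2}.
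\end{proof}

\subsection{The barriers}

The next lemma is the main step of the proof. Set
\[
\psi_+(\rho)=\ln(1+\rho),\qquad \psi_-(\rho)=\rho+\tfrac12\rho^2,\qquad
\Psi_\pm(z)=\tfrac12\psi_\pm(|z|)^2 .
\]
The functions $\Psi_\pm$ are of class $\mathcal C^2$, and
$|\nabla\Psi_\pm|^2=2(1+|z|)^{\mp2}\Psi_\pm$.

\begin{lem}\label{barrier}
Let $G(\tau,z)$, for $0<\tau\le\Theta$ and $z\in\R^d$, be symmetric
matrices such that
\[
\omega^{-2}I\le G\le\omega^2I,\qquad\text{where }\
\omega=e^{\sqrt\tau}(1+|z|).
\]
There are constants $K$ and $K'$, depending only on $d$ and $\Theta$, such
that the functions
\[
u_\pm(\tau,z)=(2\pi\tau)^{-d/2}
\exp\Big(\pm K'\sqrt\tau-e^{\mp K\sqrt\tau}\,\frac{\Psi_\pm(z)}{\tau}\Big)
\]
satisfy $\pm(\partial_\tau-\frac12G:D^2)u_\pm\ge0$. Moreover,
$\int u_\pm(\tau,z)g(\tau,z)\,dz\to g(0,0)$ as $\tau\to0$, for every
bounded continuous $g$.
\end{lem}

\begin{proof}
We drop the subscripts and write $\rho=|z|$. We first choose
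$K=K(d,\Theta)\ge2$ so that
\begin{equation}\label{hess}
|G:D^2\Psi-d|\le K\Big(\sqrt\tau+\frac{\Psi}{\sqrt\tau}\Big).
\end{equation}
To see that this is possible, note that the eigenvalues of $D^2\Psi$ are
$(\psi')^2+\psi\psi''$ and $\psi\psi'/\rho$. For $\rho\le1$ they equal
$1+O(\rho)$, while $G=I+O(\rho+\sqrt\tau)$. The left side of \eqref{hess}
is then $O(\rho+\sqrt\tau)$, and we use $2\rho\le\sqrt\tau+\rho^2/\sqrt\tau$
and $\rho^2=O(\Psi)$. For $\rho\ge1$ the eigenvalues are $O(\Psi/\rho^2)$,
because $\rho\psi'\le2\psi$ and $\rho|\psi''|\le\psi'$. Since $G=O(\rho^2)$
and $\Psi$ is bounded away from zero there, the left side is $O(\Psi)$,
hence $O(\Psi/\sqrt\tau)$.

Now put $\gamma=e^{\mp K\sqrt\tau}$. Differentiation gives
\begin{align*}
\frac{(\partial_\tau-\frac12G:D^2)u}{u}
&=\frac{\gamma}{\tau^2}
\Big[\Psi-\frac\gamma2\,\nabla\Psi^*G\,\nabla\Psi\Big]\\
&\quad+\frac1{2\tau}\Big[\gamma\,G:D^2\Psi-d
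\pm\Big(K'\sqrt\tau+K\gamma\frac{\Psi}{\sqrt\tau}\Big)\Big].
\end{align*}
The quantity $\frac12\nabla\Psi^*G\nabla\Psi$ is at most
$e^{2\sqrt\tau}\Psi$ in the case $+$, and at least $e^{-2\sqrt\tau}\Psi$ in
the case $-$. As $K\ge2$, the first bracket has the required sign. So does
the second one if $K'=(d+1)Ke^{K\sqrt\Theta}$, because by \eqref{hess}
\[
|\gamma\,G:D^2\Psi-d|
\le K\gamma\Big(\sqrt\tau+\frac{\Psi}{\sqrt\tau}\Big)+d\,|\gamma-1|
\le K'\sqrt\tau+K\gamma\frac{\Psi}{\sqrt\tau}.
\]

Finally, $\tau^{d/2}u(\tau,\sqrt\tau\zeta)$ tends to the standard Gaussian
density as $\tau\to0$. For $\tau\le1$, concavity gives
$\psi(\sqrt\tau|\zeta|)\ge\ln(1+\sqrt\tau|\zeta|)
\ge\sqrt\tau\ln(1+|\zeta|)$. The convergence is therefore dominated by a
multiple of the integrable function $\exp(-\frac12e^{-K}\ln^2(1+|\zeta|))$,
which proves the last assertion.
\end{proof}

A linear change of variables turns this lemma into a two-sided estimate.

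\begin{prop}\label{local}
For each $\Theta>0$ there is a constant $C_\Theta$ with the following
property. Let $0\le s<s+\delta\le T$ and $y\in\R^d$ satisfy $\lambda_s>0$
and $\eta:=\delta\jp{y}^2/\lambda_s\le\Theta$. Then $X^{s,y}_{s+\delta}$
has a density $p$ such that
\[
C_\Theta^{-1}e^{-C_\Theta(q+\eta q^2)}\le\sqrt{\det H}\;p(y')\le C_\Theta,
\]
where $H=\delta A(s,y)$ and $q=|H^{-1/2}(y'-y)|^2$.
\end{prop}

\begin{proof}
Let $A_0=A(s,y)$ and $\kappa=C_0\jp{y}/\sqrt{\lambda_s}$, with $C_0$ to be
chosen. For $s<r\le s+\delta$ and $y'\in\R^d$, set
\[
\tau=\kappa^2(r-s),\qquad z=\kappa A_0^{-1/2}(y'-y),\qquad
G(\tau,z)=A_0^{-1/2}A(r,y')A_0^{-1/2}.
\]
Since $A_0\le C\jp{y}^2I$, we have
$|y'-y|+\sqrt{r-s}\le CC_0^{-1}\sqrt{\lambda_s}\,(|z|+\sqrt\tau)$. We fix
$C_0$ large and use \eqref{slow} in both directions. The eigenvalues of $G$
then lie between $(1+|z|+\sqrt\tau)^{-2}$ and $(1+|z|+\sqrt\tau)^{2}$. As
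$\tau\le C_0^2\Theta$, Lemma~\ref{barrier} applies, and the functions
\[
U_\pm(r,y')=e^{\pm\beta(r-s)}\kappa^d(\det A_0)^{-1/2}u_\pm(\tau,z)
\]
satisfy $\pm(\partial_r-L_r^*)U_\pm\ge0$. Apply \eqref{comp} to $\pm U_\pm$
on $[r,s+\delta]$, and let $r\downarrow s$. We obtain
\[
\int U_-(s+\delta,y')\varphi(y')\,dy'\le S_{s,s+\delta}\varphi(y)
\le\int U_+(s+\delta,y')\varphi(y')\,dy' .
\]
Hence $p$ exists and lies between $U_-(s+\delta,\cdot)$ and
$U_+(s+\delta,\cdot)$. At $r=s+\delta$ we have $\tau=C_0^2\eta$,
$\kappa^d\tau^{-d/2}=\delta^{-d/2}$ and $|z|^2=\tau q$. The result follows,
since $\Psi_+\ge0$ and $\Psi_-\le|z|^2+|z|^4$.
\end{proof}

\section{The lower bound}

\subsection{Initial laws not carried by a line}

If $\varepsilon=0$, then $\lambda_0>0$. We apply Proposition~\ref{local}
once, with $s=0$, $\delta=t$, $y=x$ and $\Theta=T\jp{x}^2/\lambda_0$. Here
$q\le C|v-x|^2/t$ and $\eta\le C\jp{x}^2t$. Therefore
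\[
f_x(t,v)\ge\frac{1}{C(T,x)\,t^{d/2}}
\exp\Big(-C(T,x)\,(1+|v-x|^2)\,\frac{|v-x|^2}{t}\Big),
\]
which is the bound of Theorem~\ref{main} (a).

\subsection{Initial laws carried by a line, and explicit constants}

If $\varepsilon=1$, the matrix $A(0,x)$ is singular. We then wait until
time $t/2$ and apply Proposition~\ref{local} along a polygonal path. The
argument also works for $\varepsilon=0$ and makes the constants explicit,
so we write it for both cases.

Fix $t$, $x$ and $v$, with $x\in\mu+\R e_1$ if $\varepsilon=1$. Put
\[
R=\jp{x}+|v-x|,\qquad \ell^2=|v-x|^2+\varepsilon\jp{x}|v-x|,\qquad
\|\zeta\|_y=|A(t,y)^{-1/2}\zeta| .
\]
Then $|v-x|\le\ell\le R$, and by \eqref{ell} and \eqref{slow},
\begin{equation}\label{norms}
\frac{c|\zeta|}{\jp{y}}\le\|\zeta\|_y\le\frac{C|\zeta|}{\sqrt t},\qquad
\|\zeta\|_{y'}\le\Big(1+\frac{C|y-y'|}{\sqrt t}\Big)\|\zeta\|_y .
\end{equation}
We call $\max_{y\in[y',y'']}\|y''-y'\|_y$ the {\it cost} of the segment
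$[y',y'']$.

\begin{lem}\label{path}
\textnormal{(i)} The point $x$ can be joined to $v$ by three segments of
cost at most $C\ell$.

\textnormal{(ii)} With probability at least $1/2$, the segment
$[X^{0,x}_{t/2},x]$ has cost at most $C\jp{x}^2\sqrt t$.

In both statements the segments may be required to lie in $\{|y|\le CR\}$.
\end{lem}

\begin{proof}
(i) The case $v=x$ is trivial. If $\varepsilon=0$, then $A\ge cI$ and we cut
$[x,v]$ into three. Otherwise, choose a unit vector $e_2\perp e_1$ and take
the vertices
\[
x,\qquad x+\ell e_2,\qquad x+\ell e_2+((v-x)\cdot e_1)\,e_1,\qquad v .
\]
Since $A\ge c(Q+tI)$, we have $\|\zeta\|_y\le C|\zeta|$ for
$\zeta\perp e_1$. This settles the first and third segments. On the second
one, $y-\mu=\nu e_1+\ell e_2$ with $|\nu|\le CR$. The vector
$\zeta=\ell e_1-\nu e_2$ is an eigenvector of $a^0(y-\mu)$ with eigenvalue
$|\zeta|^2$, so $\|\zeta\|_y\le C$ by \eqref{ell}. Hence
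$\ell\|e_1\|_y\le C+|\nu|\,\|e_2\|_y\le CR$, and the cost is at most
$CR|v-x|/\ell=C\ell$.

(ii) The coefficients have linear growth, so
$\E|X^{0,x}_s-x|^2\le C\jp{x}^2s$. By \eqref{lip}, for $s\le t$,
\[
\E[A(s,X^{0,x}_s)]\le2A(t,x)+C\jp{x}^2tI\le C\jp{x}^2A(t,x).
\]
Let $\zeta=X^{0,x}_{t/2}-x$. By It\^o's isometry, the martingale part of
$\zeta$ has second moment at most $C\jp{x}^2t$ in the norm $\|\cdot\|_x$.
So does the drift part by \eqref{norms}, since its Euclidean second moment
is at most $C\jp{x}^2t^2$. By Chebyshev's inequality,
$|\zeta|+\|\zeta\|_x\le C\jp{x}\sqrt t$ with probability at least $1/2$.
The last inequality in \eqref{norms} now bounds the cost.
\end{proof}

Let $y_0$ be a value of $X^{0,x}_{t/2}$ as in (ii), and set
\[
n=\big\lceil\jp{x}^4+\ell^2/t\big\rceil,\qquad N=4n,\qquad
\delta=\frac{t}{2N},\qquad s_k=\frac t2+k\delta .
\]
The lemma joins $y_0$ to $v$ by four segments of cost at most $C\sqrt{nt}$.
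Cut each of them into $n$ equal parts. This gives points $y_0,\dots,y_N=v$
with $\|y_{k+1}-y_k\|_{y_k}\le C\sqrt\delta$. Note also that $R^2\le Cn$,
so that $R^2\delta\le Ct$.

Consider the ellipsoids $E_k=\{y:\|y-y_k\|_{y_k}<\sqrt\delta\}$, and let
$y\in E_k$ with $k<N$. By \eqref{norms}, both $y$ and $y_{k+1}$ are within
distance $CR\sqrt\delta\le C\sqrt t$ of $y_k$. Hence \eqref{slow}, with
$s=t/2$, gives
\[
A(s_k,y)\asymp A(t,y_k)\asymp A(t,y_{k+1}).
\]
Proposition~\ref{local} therefore applies at $(s_k,y)$ with $\eta\le C$,
with $\sqrt{\det H}\le C|E_{k+1}|$, and with $q\le C$ on $E_{k+1}$. It
shows that the density of $X^{s_k,y}_{s_{k+1}}$ is at least $c/|E_{k+1}|$
on $E_{k+1}$. Since $N$ and $E_N$ do not depend on $y_0$, the Markov
property yields
\[
f_x(t,\cdot)\ge\frac{c^N}{2|E_N|}\qquad\text{on the neighborhood $E_N$ of $v$.}
\]

It remains to bound $|E_N|=C\det(\delta A(t,v))^{1/2}$. We have
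$a^0(x-\mu)\le C\jp{x}^2Q$, because either $Q$ is positive definite or
$x-\mu\in\R e_1$. By \eqref{slow} and \eqref{ell},
\[
\delta A(t,v)\le Cn\delta\,A(t,x)\le C\jp{x}^2\,t\,(Q+tI),
\]
so $|E_N|\le C\jp{x}^dV(t)$. We conclude that
\[
f_x(t,v)\ge\frac1{V(t)}
\exp\Big(-C\jp{x}^4-C\,\frac{|v-x|^2+\varepsilon\jp{x}|v-x|}{t}\Big).
\]
This proves Theorem~\ref{main} (a) with
\[
c_1(T,v,x)=e^{-C\jp{x}^4},\qquad
c_2(T,v,x)=C\Big(1+\frac{\varepsilon\jp{x}}{|v-x|}\Big),
\]
the value of $c_2$ being irrelevant when $v=x$.

\section{The upper bound}

We first prove a bound without decay in $v$. The decay will then come from
the weighted inequalities of Lemma~\ref{comparison}.

\begin{lem}\label{diag}
For $0<t\le T$, $s\in\{0,t/2\}$ and $y\in\R^d$,
\[
S_{s,s+t/2}\,\varphi(y)\le\frac{C\jp{y}^d}{V(t)}\int\varphi .
\]
\end{lem}

\begin{proof}
Let $r=s+t/4$ and $\delta=t/(4\jp{y}^2)$. Then $\delta\jp{y}^2\le\lambda_r$,
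and $\det(\delta A(r,y))\ge c\jp{y}^{-2d}V(t)^2$ by \eqref{ell}.
Proposition~\ref{local} with $\Theta=1$, followed by \eqref{w2} with
$\theta=0$, gives
\[
S_{r,s+t/2}\,\varphi(y)
\le\frac{C\jp{y}^d}{V(t)}\int S_{r+\delta,s+t/2}\,\varphi
\le\frac{C\jp{y}^d}{V(t)}\int\varphi .
\]
Now apply $S_{s,r}$ to the two outer terms and use \eqref{w1} with
$\theta=d$.
\end{proof}

Suppose that $\int\varphi=1$, and let $g=S_{t/2,t}\varphi$. By
Lemma~\ref{diag}, $g(y)\le C\jp{y}^d/V(t)$, and $X^{0,x}_{t/2}$ has a
density $F\le C\jp{x}^d/V(t)$. The Markov property gives
$S_{0,t}\varphi(x)=\int Fg$. For any $\theta\in\R$, the Cauchy--Schwarz
inequality, \eqref{w1} and \eqref{w2} yield
\begin{align*}
\big(S_{0,t}\varphi(x)\big)^2
&\le\int Fg\,\jp{y}^{\theta}dy\int Fg\,\jp{y}^{-\theta}dy\\
&\le\frac{C\jp{x}^d}{V(t)^2}\int F\,\jp{y}^{\theta+d}dy
\int g\,\jp{y}^{-\theta}dy\\
&\le\frac{C\jp{x}^{2d+\theta}}{V(t)^2}\,e^{C_1\theta^2t}
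\int\varphi(y)\jp{y}^{-\theta}dy,
\end{align*}
where $C$ and $C_1$ do not depend on $\theta$. Letting $\varphi$
concentrate at $v$, we obtain
\[
f_x(t,v)^2\le\frac{C\jp{x}^{2d}}{V(t)^2}
\exp\Big(C_1\theta^2t-\frac\theta2\,\Lambda(x,v)\Big).
\]
For $\theta=\Lambda(x,v)/(4C_1t)$ the exponent equals
$-\Lambda(x,v)^2/(16C_1t)$. This proves Theorem~\ref{main} (b).

\end{document}
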